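\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}[1]{\overline{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diam}{diam}

\title[The Density of Places of Convergence]{On the Density of Places of Convergence \\
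for Newton's Method over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faber and Voloch conjectured that Newton iteration for a polynomial $f$ over a number field, started at a point with infinite orbit, converges $v$-adically only for a set of places $v$ of density zero. We prove this for every squarefree $f$, and more generally for every $f$ that is not a linear polynomial times a square. The main ingredient is a Hilbert irreducibility theorem along the backward orbits of a rational map with inseparable, possibly bad, reduction. Under a condition on the monodromy, it also shows that such a map is eventually stable at every nonperiodic point.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a polynomial of degree at least~2 over a number field $K$, and let
\[
N(t) = t - \frac{f(t)}{f'(t)}
\]
be its Newton map. A starting point $x_0 \in K$ generates the sequence $x_{n+1} = N(x_n)$, which we always assume is not eventually periodic. For each place $v$ of $K$, one can ask whether $(x_n)$ converges to a root of $f$ in $K_v$. Faber and Voloch \cite{FV} showed that it fails to do so at infinitely many places, and they determined exactly when it succeeds at infinitely many. They conjectured that the places of convergence always have natural density zero \cite[Conj.~1.4]{FV}.

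Their results settle the conjecture when $f$ has no simple root or at most two distinct roots, because there are then only finitely many places of convergence. Beyond that, divergence on a set of positive lower density was obtained in \cite{BGHKST, FT}. Density zero was proved by Benedetto, Faber, Hutz, Juul and Yasufuku \cite{BFHJY} for the polynomial $t^3 - t$, over fields with an unramified prime above each of $2$ and $3$. Their proof computes the Galois groups of the iterated preimages, using ramification at those two primes. We know of no other case in the literature.

\begin{thm}[Main Theorem]\label{Thm: Main}
Let $f$ be a polynomial of degree at least~$2$ over a number field $K$, and let $x_0 \in K$ be a point whose Newton sequence $(x_n)$ is not eventually periodic. Suppose that $f$ is not of the form $c(t-\alpha)g(t)^2$ with $g(\alpha) \neq 0$. Then the set of places $v$ for which $(x_n)$ converges $v$-adically to a root of $f$ has natural density zero.
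\end{thm}

A polynomial of the excluded form has odd degree and a repeated root, and if it is cubic then it has only two distinct roots. This gives the following.

\begin{cor}
The Faber--Voloch conjecture holds, over every number field and for every starting point, if $f$ is squarefree, or has even degree, or has degree at most~$4$.
\end{cor}

Following Odoni \cite{Odoni}, we deduce the theorem from the Galois theory of iterated preimages. Recall that a rational map $\phi \in K(t)$ is \textbf{eventually stable} at $\beta \in \PP^1(K)$ if the number of $K$-irreducible factors of the equation $\phi^n(t) = \beta$ is bounded independently of $n$.

\begin{thm}\label{Thm: Newton}
Suppose that $f \in K[t]$ has at least three distinct roots, at least two of which have odd multiplicity. Let $\beta \in \PP^1(K)$ be nonperiodic for $N$.
\begin{enumerate}
\item The map $N$ is eventually stable at $\beta$.
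\item The proportion of elements of $\Gal\big(K(N^{-n}(\beta))/K\big)$ that fix a point of $N^{-n}(\beta)$ tends to $0$ as $n \to \infty$.
\item For every $q \geq 1$, the primes of $K$ modulo which $(x_n)$ has eventual period at most $q$ have density zero.
\end{enumerate}
\end{thm}

The hard part is irreducibility. Jones and Levy \cite{JL} conjectured that every rational map is eventually stable at every nonperiodic point, and they proved it for maps with good and purely inseparable reduction at some prime. Tucker and Zhu \cite{TZ} have observed that the conjecture fails for $t^6$ at $-1$. Newton maps become inseparable modulo~$2$, but the reduction is usually not purely inseparable, and it can be arbitrarily bad. No argument of Eisenstein type is available for them.

To state our substitute we need two definitions. Let $\phi \in K(t)$ have degree $d \geq 2$, and let $v$ be a finite place. We call $\phi$ \textbf{wild} at $v$ if, in some coordinate on $\PP^1_{\alg{K}}$, its reduction is nonconstant and inseparable. The degree is allowed to drop. Equivalently, $\phi$ fixes a type~II point $\zeta$ of the Berkovich line over $\CC_v$ and is residually inseparable there. We say that $\phi$ has \textbf{independent branches} if, for every irreducible component $Z$ of the curve $\phi(x) = \phi(y)$ other than the diagonal, all of the curves
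\[
Z_n = (\phi^n \times \phi^n)^{-1}(Z) \subset \PP^1 \times \PP^1
\]
are irreducible over $\alg{K}$. This holds, for instance, when the monodromy group of each $\phi^n$ is the full iterated wreath product of $S_d$. A \textbf{backward orbit} is a sequence $(\gamma_n)_{n \geq 0}$ with $\phi(\gamma_{n+1}) = \gamma_n$.

\begin{thm}\label{Thm: Hilbert}
Suppose that $\phi \in K(t)$ has independent branches and is wild at $v$, with fixed point $\zeta$ as above. Let $\pi: Y \to \PP^1$ be a finite morphism over $K$ from a smooth, geometrically irreducible curve, and suppose that $\pi$ is residually inseparable at some point above $\zeta$. Let $(\gamma_n)$ be a backward orbit with $\gamma_0 \in \PP^1(K)$ nonperiodic. Then for all large $n$, no point of $\pi^{-1}(\gamma_n)$ is rational over $K(\gamma_n)$.
\end{thm}

\begin{cor}\label{Cor: Stable}
A rational map over a number field that has independent branches and is wild at some place is eventually stable at every nonperiodic point.
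\end{cor}

The map $t^6$ is wild at $2$, so the hypothesis on branches cannot be dropped.

Here is the idea behind Theorem~\ref{Thm: Hilbert}. Suppose $y_n \in \pi^{-1}(\gamma_n)$ is rational over $K(\gamma_n)$. Its conjugates equidistribute, so some of them lie near the inseparable point of $\pi$, above a conjugate of $\gamma_n$ whose orbit has spent many steps near $\zeta$. The K\"ahler differential of such a conjugate of $\gamma_n$ should nearly generate the module of differentials of its local field. The differential of the point above it is then too large for that field. The difficulty is that these conjugates are exponentially rare. They might all have acquired so much ramification at earlier stages that the last steps have no effect. Most of our work goes into ruling this out.

Several ingredients come from earlier work. The determinants of Section~\ref{Sec: Equi} are built from the sections used by Baker \cite{Baker} and Looper \cite{Looper}. The function $\kappa$ in Lemma~\ref{Lem: Average} is the different function of Cohen, Temkin and Trushin \cite{CTT}, and the link between wild ramification and the sign of the Lyapunov exponent is due to Favre and Rivera-Letelier \cite{FRL3}. Lemma~\ref{Lem: Nonzero} was suggested by the non-splitting of Faltings' extension \cite{Faltings}. The use of martingales to count fixed points is due to Jones \cite{Jones}.

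In Section~\ref{Sec: Newton} we verify the two hypotheses for Newton maps. Section~\ref{Sec: Local} contains the local theory and Section~\ref{Sec: Equi} the global estimates. The results above are proved in Section~\ref{Sec: Proofs}, and the final section comments on the case that remains open.


\section{Reduction and Monodromy of the Newton Map}\label{Sec: Newton}

Let $\alpha_1, \ldots, \alpha_r$ be the distinct roots of $f$, with multiplicities $m_1, \ldots, m_r$. Then
\begin{equation}\label{Eq: Newton}
N(t) = t - \Big( \sum_{i=1}^r \frac{m_i}{t - \alpha_i} \Big)^{-1}.
\end{equation}
This map has degree $r$, and its formation commutes with affine changes of coordinate \cite[\S2]{FV}. Each $\alpha_i$ is a fixed point with multiplier $1 - 1/m_i$.

\begin{prop}\label{Prop: Wild}
If $f$ has two roots of odd multiplicity, then $N$ is wild at every place above~$2$.
\end{prop}

\begin{proof}
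Among the roots of odd multiplicity, choose two at minimal $v$-adic distance and move them to $0$ and $1$. The roots of odd multiplicity in the closed unit disk now have distinct reductions. Let $h$ be the monic polynomial with these reductions as simple roots. The remaining terms of the sum in \eqref{Eq: Newton} reduce to zero, so $N$ reduces to $t - h/h'$. This map fixes $0$ and $1$, so it is nonconstant. Its derivative $hh''/(h')^2$ vanishes, because second derivatives vanish in characteristic~$2$.
\end{proof}

Let $\Gamma_n$ be the monodromy group of $N^n$ over $\CC$. It acts on the first $n$ levels of the tree of preimages of a generic point. Write $\mathrm{Ch}(u)$ for the set of children of a vertex $u$.

\begin{prop}\label{Prop: Monodromy}
Suppose that $r \geq 3$.
\begin{enumerate}
\item The map $N$ has independent branches.
\item Let $n \geq 5$, let $M$ be a normal subgroup of $\Gamma_n$ that acts nontrivially on level~$1$, and let $M^\circ \subset M$ be the subgroup acting trivially on level $n-1$. For distinct vertices $u, u'$ of level $n-1$, the group $M^\circ$ is transitive on $\mathrm{Ch}(u) \times \mathrm{Ch}(u')$. On ordered pairs of distinct elements of $\mathrm{Ch}(u)$ it has either one orbit, or two orbits of different sizes.
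\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Critical points.} Write $N = N_1 \circ \cdots \circ N_s$, with indecomposable factors of degrees $a_l \geq 2$. Say that a critical point $c$ of $N_l$ \emph{belongs} to the root $\alpha$ if $N_1 \circ \cdots \circ N_l(c)$ lies in the complex basin of attraction of $\alpha$. Each basin contains a critical point of $N$, namely $\alpha$ itself if $\alpha$ is simple, and one with infinite orbit otherwise \cite[\S8]{Milnor}. So at least one critical point belongs to each root, and
\[
r = a_1 \cdots a_s \leq \sum_l (2a_l - 2).
\]
This is impossible for $s \geq 3$. For $s = 2$ it reads $(a_1 - 2)(a_2 - 2) \leq 0$, so equality holds. For $s = 1$ there are fewer than $2r$ critical points. In either case, for each $l$ there is a root to which exactly one critical point belongs, and that point is a simple critical point $c_l$ of $N_l$. The monodromy group of $N_l$ is thus primitive and contains a transposition, so it is the full symmetric group.

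Let $\Psi_i$ be the composite of the first $i$ terms of the periodic sequence $N_1, \ldots, N_s, N_1, \ldots$. Until the last paragraph of the proof we use the refined tree whose $i$th level is a generic fiber of $\Psi_i$. Let $\Gamma$ be its monodromy group, and $\Gamma(i)$ the subgroup acting trivially on level $i$. Then $\Gamma$ is transitive on each level, and the stabilizer of a vertex induces the full symmetric group on its children.

\emph{Step 2: Elements of small support.} We claim that for each $i \geq 1$ there is $g_i \in \Gamma(i)$ with the following properties. It acts on the children of each vertex of level $i$ trivially or by a transposition. The set $\Sigma_i$, consisting of the vertices where a transposition occurs and their ancestors, is nonempty. Finally,
\begin{equation}\label{Eq: Support}
\text{if $i - i'$ is positive and odd, no vertex of level $i'$ has all of its children in $\Sigma_i$.}
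\end{equation}

Let $N_l$ be the last factor of $\Psi_{i+1}$, and let $\alpha$ be the root to which $c_l$ belongs. If $\alpha$ is multiple, then $c_l$ has infinite orbit. Hence $\Psi_{i+1}(c_l)$ is not a critical value of $\Psi_i$, and $c_l$ is the only critical point of $\Psi_{i+1}$ above it. The local monodromy there is a single transposition, and we take it for $g_i$.

If $\alpha$ is simple, then $\Psi_{i+1}(c_l) = \alpha$. The ramification index of $\Psi_{i+1}$ at $c_l$ is $2^m$, where $m$ counts the factors in $\Psi_{i+1}$ with index $l$. All other ramification indices of $\Psi_{i+1}$ and $\Psi_i$ above $\alpha$ divide $2^{m-1}$. Let $g_i$ be the $2^{m-1}$th power of the local monodromy at $\alpha$. A vertex of $\Sigma_i$ has two children in $\Sigma_i$ at the steps with index $l$, and one child at the others. This gives \eqref{Eq: Support}, using $r \geq 3$ when $s = 1$.

\emph{Step 3: Transitivity on pairs.} Let $(\mathrm{T}_i)$ be the assertion that two ordered pairs of vertices of level $i$ lie in the same $\Gamma$-orbit whenever their last common ancestors have the same level. It implies that
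\begin{equation}\label{Eq: Blocks}
\text{a $\Gamma$-invariant equivalence relation on level $i$, other than equality, relates all siblings.}
\end{equation}
Indeed, if $u$ is related to a vertex $u' \neq u$ that is not its sibling, then every sibling of $u$ is also related to $u'$.

Assume $(\mathrm{T}_i)$, and let $M$ be a normal subgroup of $\Gamma$. Suppose that some element of $M \cap \Gamma(i)$ acts as a transposition on the children of a vertex of level $i$, and trivially on the children of one of its siblings. We claim that, for distinct $u, u'$ of level $i$,
\begin{equation}\label{Eq: Product}
\text{$M \cap \Gamma(i)$ induces $\mathrm{Sym}(\mathrm{Ch}(u))$ and is transitive on $\mathrm{Ch}(u) \times \mathrm{Ch}(u')$.}
\end{equation}
The group induced on $\mathrm{Ch}(u)$ is normal in the symmetric group and contains a transposition, which proves the first assertion. Let $M_u$ be the kernel of this action. The relation $M_u = M_{u'}$ is equality, by \eqref{Eq: Blocks}. The kernels all have the same index, so $M_{u'}$ induces a nontrivial normal subgroup of $\mathrm{Sym}(\mathrm{Ch}(u))$. Such a subgroup is transitive, and \eqref{Eq: Product} follows.

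Applying this to $M = \Gamma$ and $g_i$, we find that $(\mathrm{T}_i)$ implies $(\mathrm{T}_{i+1})$. Since $(\mathrm{T}_1)$ holds, so do all the $(\mathrm{T}_i)$. The components of $N^n(x) = N^n(y)$ correspond to the orbits of $\Gamma$ on pairs of vertices of level $sn$, so (1) is proved.

\emph{Step 4: Normal subgroups.} Pull the group $M$ of (2) back to $\Gamma$. It acts nontrivially on each level $\geq 2$, so by \eqref{Eq: Blocks} siblings of these levels lie in the same $M$-orbit. Let $i \geq 4$. By \eqref{Eq: Support} there are siblings $w \in \Sigma_i$ and $w' \notin \Sigma_i$ of level $2$ or $3$. Choose $\tau \in M$ with $\tau w = w'$. The commutator $g_i \tau^{-1} g_i^{-1} \tau$ lies in $M \cap \Gamma(i)$, and it agrees with $g_i$ on the descendants of $w$ of level $i+1$. By \eqref{Eq: Support} with $i' = i-1$, it is an element of the kind required in Step~3. Hence \eqref{Eq: Product} holds for $M$ and every $i \geq 4$.

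If $s = 1$, this is (2). If $s = 2$, apply \eqref{Eq: Product} with $i = 2n-2$ and then with $i = 2n-1$. We obtain transitivity on the product, and two orbits on pairs, of sizes $a_1a_2(a_2 - 1)$ and $a_1(a_1 - 1)a_2^2$. These are different.
\end{proof}


\section{Ramification near a Wild Fixed Point}\label{Sec: Local}

In this section $k$ is a finite extension of $\QQ_p$ with uniformizer $\varpi$, and $\nu = -\log|\cdot|$. We fix $\phi = P/Q \in k(t)$ of degree $d \geq 2$, where $P, Q$ are coprime of Gauss norm~$1$, and we assume that the reduction $\widetilde{\phi}$ is nonconstant and inseparable. Let $\zeta$ be the Gauss point, and put
\[
\lambda = -\log |\phi'|_\zeta > 0.
\]
The letters $C$ and $c$ denote positive constants that may change from line to line.

The word ``near'' refers to the weak topology on Berkovich curves over $\CC_p$. We write $\HH$ for the set of nonclassical points of the Berkovich line, $\diam$ for the spherical diameter, and $\phi^\#$ for the spherical derivative. Let $\mu$ be the canonical measure of $\phi$, and $J \ni \zeta$ its support. The measure $\mu$ is ergodic, satisfies $\phi^*\mu = d\mu$, has no classical atoms, and integrates $\log \phi^\#$. The iterated preimages of any nonexceptional point equidistribute with respect to it. See \cite{BR, FRL2}.

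\subsection{Annuli}
If $\phi^{-1}(\zeta) = \{\zeta\}$, then $\phi$ has good reduction and $\mu$ is the Dirac mass at $\zeta$. Otherwise we say that $\phi$ has bad reduction. In that case we single out the sets of points whose orbits stay near $\zeta$ for a long time.

For $\tau \in \PP^1(k^\ur)$, let $\nu_\tau$ be minus the logarithm of the chordal distance to $\tau$. Put $A(\tau, b) = \{0 < \nu_\tau < b\}$ and $b_0 = \nu(\varpi)/d$. Suppose that $\widetilde{\phi}$ sends the reduction of $\tau$ to that of $\tau'$, with multiplicity $m$. Then $m \geq 2$. The Newton polygons of $P - \tau' Q$ and $Q$ at $\tau$ show that $\nu_{\tau'} \circ \phi = m\nu_\tau$ on $A(\tau, b_0)$, and that $\phi: A(\tau, b/m) \to A(\tau', b)$ is finite of degree $m$ for $b \leq b_0$.

If $\phi$ has bad reduction, some annulus $A(\tau_0, b_0)$ meets $J$. To see this, take a point $x \in J \cap \HH$ other than $\zeta$, such as a preimage of $\zeta$. Lift the segment $[\zeta, x]$ through $\phi$ to a segment $[\zeta, x']$, so that $x' \in J \cap \HH$. The map $\phi$ does not decrease hyperbolic lengths on the lift. If $x'$ lies in none of the annuli $A(\tau, b_0)$, the lift begins by crossing one of them, where lengths are at least doubled. Then $x'$ is closer to $\zeta$ than $x$ is, by at least $b_0$. This cannot be repeated forever.

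Choose $\tau_1, \tau_2, \ldots \in \PP^1(k^\ur)$ such that $\widetilde{\phi}$ sends the reduction of $\tau_j$ to that of $\tau_{j-1}$, say with multiplicity $m_j$. Choose $0 < b_1 < b_1' < b_2' < b_2 < b_0$ with $\mu\{b_1' < \nu_{\tau_0} < b_2'\} > 0$. Define $q_j = m_1 \cdots m_j \geq 2^j$, $p_j = q_j/d^j$, and
\[
A_j = A(\tau_j, b_0/q_j), \qquad U_j = \{b_1 \leq q_j\nu_{\tau_j} \leq b_2\}, \qquad U_j^- = \{b_1' \leq q_j \nu_{\tau_j} \leq b_2'\}.
\]
Every neighborhood of $\zeta$ contains $A_j$ for all large $j$. Since $\phi^j: A_j \to A_0$ has degree $q_j$, we have
\begin{equation}\label{Eq: Pushforward}
(\phi^j)_*\big(\mu|_{A_j}\big) = p_j \, \mu|_{A_0}.
\end{equation}

\subsection{Differentials}
Let $\Omega = \Omega_{\OO_{\alg{k}}/\OO_k}$, and let $\ord(\omega) \geq 0$ be the valuation of the annihilator of $\omega \in \Omega$. For finite extensions $L'/L/k$, let $\delta(L'/L)$ be the valuation of the different, and put $\delta(L) = \delta(L/k)$. The module $\Omega_{\OO_{L'}/\OO_L}$ is cyclic with the different as its annihilator, and
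\begin{equation}\label{Eq: Different bound}
\delta(L'/L) \leq C\big(1 + \log e(L'/L)\big),
\end{equation}
where $e$ is the ramification index \cite[Ch.~III, \S\S6--7]{Serre}. Fontaine \cite{Fontaine} showed that $\OO_{\alg{k}} \otimes \Omega_{\OO_L/\OO_k}$ injects into $\Omega$, and that $\Omega \cong (\alg{k}/\mathfrak{a})(1)$ as a Galois module, for some fractional ideal $\mathfrak{a}$.

Tate \cite[\S3.3]{Tate} showed that $\CC_p(1)$ has trivial $H^0$ and $H^1$ for the inertia group $I = \Gal(\alg{k}/k^\ur)$. The coboundary map is therefore a continuous bijection from $\CC_p(1)$ to the Banach space of continuous cocycles, so its inverse is bounded. It follows that
\begin{equation}\label{Eq: Tate}
\max_{\sigma \in I} \ \ord(\sigma\omega - \omega) \geq \ord(\omega) - C \qquad (\omega \in \Omega).
\end{equation}

For $z \in \PP^1(\alg{k})$, put $s(z) = \ord(\dd z)$ if $|z| \leq 1$ and $s(z) = \ord(\dd(1/z))$ otherwise. Define
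\[
\gap(z) = \delta(k(z)) - s(z) \geq 0.
\]
Suppose that $x, y \in \OO_{\alg{k}}$ satisfy $\Phi(x,y) = 0$, with $\Phi \in \OO_k[X,Y]$. Then $\Phi_X \dd x = -\Phi_Y \dd y$, so that
\begin{equation}\label{Eq: Chain}
s(x) > \nu(\Phi_X(x,y)) \quad \Longrightarrow \quad s(y) = s(x) + \nu\big((\Phi_Y/\Phi_X)(x,y)\big).
\end{equation}
Here and below, a nonintegral coordinate is to be replaced by its reciprocal. Taking $\Phi = XQ(Y) - P(Y)$, we obtain a constant $C_0 > 0$ such that
\begin{equation}\label{Eq: Cocycle}
s(\phi(z)) > C_0 \quad \Longrightarrow \quad s(z) = s(\phi(z)) - \log \phi^\#(z).
\end{equation}

Now let $\pi: Y \to \PP^1$ be a cover over $k$ that is residually inseparable at a point $\zeta'$ above $\zeta$. Choose a rational function $\theta$ on $Y$ whose reduction is a separating element of the residue field at $\zeta'$, and assume that $k$ is large enough to define it. The reduction of $t$ is not separating, so $\lambda' = -\log|\dd t/\dd\theta|_{\zeta'}$ is positive.

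\begin{lem}\label{Lem: Obstruction}
Let $y \in Y(\alg{k})$ be sufficiently near $\zeta'$, and put $z = \pi(y)$. If $s(z)$ is sufficiently large and $\gap(z) < \lambda'/2$, then $y \notin Y(k(z))$.
\end{lem}

\begin{proof}
Apply \eqref{Eq: Chain} to the minimal relation between $t$ and $\theta$. Its partial derivatives are bounded away from zero near $\zeta'$, so $s(\theta(y)) > s(z) + \lambda'/2 > \delta(k(z))$. Hence $\theta(y) \notin k(z)$.
\end{proof}

The next lemma shows that backward iteration near $\zeta$ closes the gap.

\begin{lem}\label{Lem: Contraction}
Let $\eps > 0$. If $z$ is sufficiently near $\zeta$ and $x = \phi(z)$ satisfies $s(x) > C_0$, then
\[
s(z) \geq s(x) + \lambda - \eps \qquad \text{and} \qquad \gap(z) \leq \gap(x) - \tfrac12 \min\{\gap(x), \lambda\} + \eps.
\]
\end{lem}

\begin{proof}
We may assume that $x$ and $z$ are integral, and we write $o(1)$ for terms that tend to $0$ as $z \to \zeta$. By \eqref{Eq: Cocycle}, $s(z) = s(x) + \lambda + o(1)$. Put $L = k(x)$, $L' = k(z)$ and $\xi = \delta(L'/L)$. The minimal polynomial $h$ of $z$ over $L$ divides $P - xQ$ in $\OO_L[t]$, so
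\[
\nu(h'(z)) \leq \nu(Q(z)\phi'(z)) = \lambda + o(1).
\]
The conductor of $\OO_L[z]$ in $\OO_{L'}$ has valuation $\nu(h'(z)) - \xi$. If $a$ lies in the conductor and $b \in \OO_{L'}$, then $a\,\dd b = \dd(ab) - b\,\dd a$ is a multiple of $\dd z$ in $\Omega_{\OO_{L'}/\OO_L}$. The order of $\dd z$ in this module is thus at least $2\xi - \lambda - o(1)$. On the other hand, this order equals $(s(z) - \delta(L))^+ = (\lambda - \gap(x))^+ + o(1)$. Therefore
\[
\xi \leq \lambda - \tfrac12\min\{\gap(x), \lambda\} + o(1).
\]
Since $\gap(z) = \gap(x) + \xi - \lambda + o(1)$, the lemma follows.
\end{proof}

Away from $\zeta$ we only need control on average. By ergodicity, $\mu(\HH)$ is $0$ or $1$. Put $\Delta = -\int \log \phi^\# \, \dd\mu$.

\begin{lem}\label{Lem: Average}
For every $\eps > 0$ there is a finite extension $F/k$ with the following property.
\begin{enumerate}
\item If $\mu(\HH) = 0$, there is a compact set $E$ with $\mu(E) < \eps$ such that $F(z) = F(\phi(z))$ for all $z \in \PP^1(\alg{k}) \smallsetminus E$.
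\item If $\mu(\HH) = 1$, there is a continuous function $h$ with $\int h \,\dd\mu < \Delta + \eps$ such that $\delta\big(F(z)/F(\phi(z))\big) \leq h(z)$ for all $z \in \PP^1(\alg{k})$. In this case $\Delta > 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose finitely many open disks, on each of which $\phi$ is injective, whose union has measure greater than $1 - \eps$. Let $E$ be the complement of the union, and choose $F$ so that each disk has an $F$-rational center. The conjugates over $F(\phi(z))$ of a point $z \notin E$ lie in the same disk as $z$, so they equal $z$.

(2) For $x \in \HH$, put
\[
\kappa(x) = -\log\phi^\#(x) - \log\diam(x) + \log\diam(\phi(x)).
\]
We claim that $\delta\big(F(z)/F(\phi(z))\big) \leq \kappa(x) + \eps$ for all $z$ near $x$, as soon as $F$ contains a suitable finite extension of $k$. We may assume that $x$ and $\phi(x)$ lie in the closed unit disk. Let $\eta > 0$, and choose a disk $D(a, |b|)$ containing $x$, with $a, b \in F$ and $\diam(x) < |b| < e^\eta \diam(x)$. For $z$ near $x$, the element $T_0 = (z-a)/b$ is an integral root of
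\[
G(T) = (P - \phi(z)Q)(a + bT).
\]
By Gauss's lemma, the different in question has valuation at most $\log\|G\| - \log|G'(T_0)|$, where $\|G\|$ is the Gauss norm. Now $G'(T_0) = bQ(z)\phi'(z)$, and
\[
\|G\| \leq e^{d\eta}\,|P - \phi(z)Q|_x = e^{d\eta}\,|Q|_x\,|t - \phi(z)|_{\phi(x)}.
\]
As $z \to x$, we have $|Q(z)\phi'(z)| \to |Q\phi'|_x$ and $|t - \phi(z)|_{\phi(x)} \to \diam(\phi(x))$. Taking $\eta$ small proves the claim. In particular, $\kappa \geq 0$.

The function $\kappa + \log\phi^\#$ is the coboundary of a function that is finite almost everywhere. Birkhoff's theorem and Poincar\'e recurrence therefore give $\int \kappa \,\dd\mu = \Delta$. By Lusin's theorem, $\kappa$ is continuous on a compact subset of $\HH$ of measure close to~$1$. Cover this set by finitely many of the neighborhoods just found, and use the uniform bound \eqref{Eq: Different bound} elsewhere. A partition of unity then produces $h$.

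If $\phi$ has good reduction, then $\Delta = \lambda$. Otherwise, for $x \in A_j$ we have
\[
\sum_{i < j} \kappa(\phi^i(x)) \geq \tfrac12 \lambda j - C + \log\diam(\phi^j(x)).
\]
For large $j$ this is positive on a set of positive measure, by \eqref{Eq: Pushforward}. Hence $\Delta > 0$.
\end{proof}

\subsection{Nonvanishing of differentials}
Formula \eqref{Eq: Cocycle} says nothing about a backward orbit along which $\dd z = 0$, and the position of $z$ does not determine $\dd z$. However, the position of a pair of points with a common image does determine a difference of their differentials.

\begin{lem}\label{Lem: Continuity}
Let $Z$ be an irreducible curve over $\alg{k}$, and $\eta$ a type~II point of $Z^\an$. Let $a_1, a_2, f_1, f_2 \in \alg{k}(Z)$ have absolute value at most $1$ at $\eta$, and suppose that $a_1 \dd f_1 = a_2 \dd f_2$ as differential forms on $Z$. For $y \in Z(\alg{k})$ near $\eta$, put
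\[
\omega(y) = \varpi a_1(y) \, \dd\big(\varpi f_1(y)\big) - \varpi a_2(y) \, \dd\big(\varpi f_2(y)\big) \in \Omega.
\]
Then $\ord \omega(y)$ tends to a limit as $y \to \eta$.
\end{lem}

\begin{proof}
By semistable reduction, the valuation ring $\OO_\eta \subset \alg{k}(Z)$ is a local ring of a smooth $\OO_{\alg{k}}$-scheme. Thus $\Omega_{\OO_\eta/\OO_{\alg{k}}}$ is torsion-free, and the element $a_1\dd f_1 - a_2\dd f_2$ of $\Omega_{\OO_\eta/\OO_k}$ comes from $\OO_\eta \otimes \Omega$. Finitely generated submodules of $\Omega$ are cyclic, and $\OO_\eta$ has the same value group as $\alg{k}$. Hence
\[
a_1\dd f_1 - a_2\dd f_2 = u\,\omega_0
\]
for some $u \in \OO_\eta^\times$ and $\omega_0 \in \Omega$. This identity already holds over a finitely generated subalgebra $\OO_k[u_1, \ldots, u_l]$ of $\OO_\eta$, where it follows from finitely many polynomial relations among the $u_i$. We include $a_1, a_2, f_1, f_2$ and $u$ among the generators.

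The values $u_i(y)$ need not be integral, so we rescale. Let $b = (\varpi^{1/m})^p$ with $m$ large and prime to $p$. Then $\dd b = 0$, and all the $bu_i(y)$ are integral for $y$ near $\eta$. Rewrite the identity and the relations in terms of the $bu_i$, and clear denominators by a power $b^M$, with $M$ independent of $b$. Since $\dd$ is $\OO_k[b]$-linear, we may evaluate the result at $y$:
\[
b^{M-2}\Big( ba_1(y)\,\dd\big(bf_1(y)\big) - ba_2(y)\,\dd\big(bf_2(y)\big) \Big) = b^M u(y)\,\omega_0.
\]
Choose $m$ so that $|b|^M \geq |\varpi|$, and multiply by $\varpi^2/b^M$. As $b \,\dd(\varpi/b) = 0$, we obtain $\omega(y) = \varpi^2 u(y)\omega_0$. Finally, $|u(y)| \to 1$.
\end{proof}

\begin{lem}\label{Lem: Nonzero}
Let $A > 0$.
\begin{enumerate}
\item There are $n \geq 1$ and $c > 0$ with the following property. Every $z \in \PP^1(\alg{k})$ sufficiently near $\zeta$ has a companion $z'$, at chordal distance less than $e^{-c}$, with $\phi^n(z') = \phi^n(z)$ and $\max\{s(z), s(z')\} > A$.
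\item Suppose that $\Delta > 0$, and let $Z$ be a component of $\phi(x) = \phi(y)$. There are $n \geq 1$ and a point $\eta \in Z_n^\an$ with first coordinate $\zeta$ such that $\max\{s(z), s(z')\} > A$ for all $(z, z') \in Z_n(\alg{k})$ near $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $n$. For $a \in \OO_{k^\ur}$ outside finitely many residue classes, $\phi^n(a + T)$ is a power series over $\OO_{k^\ur}$ whose derivative has valuation $n\lambda$ throughout $|T| < 1$. By Weierstrass preparation, the solutions of $\phi^n(a+T) = \phi^n(a) + \varpi$ in this disk are the roots of an Eisenstein polynomial. Call the corresponding points $z = a + T$ \emph{test points}. They satisfy $s(z) = n\lambda$, and for $\sigma \in I$ we have $\phi^n(\sigma z) = \phi^n(z)$ and $|\sigma z - z| \leq |\varpi|^{1/d^n}$. They tend to $\zeta$ as $a$ runs through distinct residue classes.

(1) On the curve $\phi^n(x) = \phi^n(y)$, take $f_1 = x$, $f_2 = y$ and $a_i = (\phi^n)'(f_i)/b$, where $b \in k$ has valuation $n\lambda$. For a test point $z$, the differential $\omega_z = a_1(z)\dd z$ has order $n\lambda$, and $\omega(z, \sigma z) = \varpi^2(\omega_z - \sigma\omega_z)$. By \eqref{Eq: Tate}, we can choose $\sigma$ so that this has order at least $n\lambda - C$, with $C$ independent of $n$.

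A subsequence of these pairs converges to one of the finitely many points $\eta$ of the curve above $(\zeta, \zeta)$, and $|x - y|_\eta < 1$. By Lemma~\ref{Lem: Continuity}, $\ord\omega(z,z') \geq n\lambda - C$ for all $(z,z')$ near $\eta$. As $\ord\omega(z,z') \leq \max\{s(z), s(z')\} + C$, this maximum exceeds $A$ if $n$ is large. The first projection is an open map, so (1) follows.

(2) Choose a point $\eta_0 \in Z^\an$ with first coordinate $\zeta$, and let $\zeta''$ be its second coordinate. Fix $b \in k^\times$ of large valuation. The preimages of $\zeta''$ equidistribute and $\Delta > 0$, so the average of $-\log(\phi^n)^\#$ over $\phi^{-n}(\zeta'')$ tends to infinity. We may therefore choose $n$ and $\xi \in \phi^{-n}(\zeta'')$ so that $(\phi^{n+1})^\# \leq |b|$ at both $\zeta$ and $\xi$.

On $Z_n$, take $f_1 = x$, take $f_2 = y^{\pm 1}$ with $|f_2|_\xi \leq 1$, and put $a_i = b^{-1} \dd\phi^{n+1}(x)/\dd f_i$. As the test point $z$ tends to $\zeta$, we can choose $z'$ tending to $\xi$ with $(z,z') \in Z_n$, because finite maps are open. Then also $(\sigma z, z') \in Z_n$, and
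\[
\omega(z,z') - \omega(\sigma z, z') = \varpi^2(\omega_z - \sigma\omega_z),
\]
where $\omega_z = a_1(z)\dd z$ now has order $\nu(b) - \lambda$. By \eqref{Eq: Tate}, for some $\sigma$ one of the two terms on the left has order at least $\nu(b) - C$. Pass to a convergent subsequence and conclude as in (1).
\end{proof}

\begin{prop}\label{Prop: Run}
Suppose that $\phi$ has bad reduction. There is $\rho > 0$ with the following property. As $j \to \infty$, we have $s(z) \to \infty$ and $\gap(z) \to 0$, uniformly for algebraic $z \in U_j$ whose image $x = \phi^j(z)$ satisfies either
\begin{enumerate}
\item[(a)] $\log e(k(x)/k) \leq \rho j$, or
\item[(b)] $s(x) \geq j$ and $\gap(x) \leq \rho j$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $u_i = \phi^{j-i}(z) \in U_i$, so that $u_0 = x$ and $u_j = z$. Choose $i_0$ so that Lemma~\ref{Lem: Contraction} applies on $A_i$, with $\eps = \lambda/4$, for all $i \geq i_0$. It suffices to find $i_1 \in [i_0, j/2]$ with
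\[
s(u_{i_1}) > C_0 \qquad \text{and} \qquad \gap(u_{i_1}) \leq \lambda j/16.
\]
Indeed, $s(u_i)$ then grows linearly, and the gap falls to $\lambda$ or less within $j/4$ further steps. During the last $j/4$ steps we have $\gap(u_i) \leq \frac12\gap(u_{i-1}) + o(1)$.

In case (b) we take $i_1 = i_0$, by \eqref{Eq: Different bound} and \eqref{Eq: Cocycle}.

In case (a), put $e_i = e(k(u_i)/k)$. The conjugates of $u_i$ over $k^\ur(u_{i-1})$ lie in $A_i$, so
\[
e_i/e_{i-1} = [k^\ur(u_i) : k^\ur(u_{i-1})] \leq m_i.
\]
The number $e_i\nu_{\tau_i}(u_i)/\nu(\varpi)$ is a positive integer. It is at most $e^{\rho j}$ for $i = 0$, and the $i$th step multiplies it by $e_i/(e_{i-1}m_i)$. So $e_i/e_{i-1} = m_i$ with at most $d\rho j$ exceptions.

Take $n$ and $c$ from Lemma~\ref{Lem: Nonzero}(1), with $A = C_0$. Enlarge $i_0$ so that this lemma applies on $A_i$, and $b_0/q_i < c$, for all $i \geq i_0$. There are $n$ consecutive steps with no exception that end at some $i_1 \in [i_0, i_0 + n(d\rho j + 1)]$. Then $u_{i_1}$ is conjugate over $k$ to every point of $A_{i_1}$ with the same image under $\phi^n$. Its companion is such a point, so $s(u_{i_1}) > C_0$. Finally, \eqref{Eq: Different bound} gives $\gap(u_{i_1}) \leq C(1 + \rho j + i_1)$, which is small enough if $\rho$ is small and $j$ is large.
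\end{proof}


\section{Equidistribution along a Backward Orbit}\label{Sec: Equi}

We return to a number field $K$ and a map $\phi \in K(t)$ whose reduction at $v$ is nonconstant and inseparable. Fix an embedding $\alg{K} \hookrightarrow \CC_v$. The following notation is used in this section and the next.

\begin{center}
\begin{tabular}{l l}
$(\gamma_n)$ & backward orbit, with $\gamma_0 \in \PP^1(K)$ nonperiodic \\
$K_n$, $D_n$ & the field $K(\gamma_n)$ and its degree over $K$ \\
$\hat{h}$ & canonical height of $\phi$ \\
$\sigma$ & Haar-random element of $\Gal(\alg{K}/K)$ \\
$z_n$ & the random point $\sigma(\gamma_n) \in \PP^1(\CC_v)$
\end{tabular}
\end{center}

The $\gamma_n$ are distinct, and $\hat{h}(\gamma_n) = d^{-n}\hat{h}(\gamma_0) \leq C/D_n$. By Northcott's theorem, $D_n \to \infty$. We use two known equidistribution theorems.

\begin{enumerate}
\item[(E1)] Let $\pi: Y \to \PP^1$ be a geometrically irreducible cover over $K$, and let $y_n \in \pi^{-1}(\gamma_n)$ for $n$ in an infinite set. Then the law of $\sigma(y_n)$ converges weakly to $\pi^*\mu/\deg\pi$ \cite{CL, Yuan}. Working over $K_m$ shows that this remains true after conditioning on a fixed event of positive probability that depends only on $z_m$.
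\item[(E2)] Let $\psi$ be continuous, locally constant off a finite subtree of $\HH$, and piecewise $C^1$ on that subtree. Then
\[
\Big|\EE\,\psi(z_n) - \int\psi\,\dd\mu\Big| \leq C\big(\mathrm{Lip}(\psi) + \langle\psi,\psi\rangle^{1/2}\big)D_n^{-c},
\]
where $\mathrm{Lip}$ is the chordal Lipschitz constant and $\langle\,,\rangle$ is the Dirichlet form \cite[Thm.~7]{FRL1}.
\end{enumerate}
We also need to know that $z_n$ is nearly independent of its past, even on the exponentially small sets $U_j$. For this we use interpolation determinants.

\subsection{A determinant estimate}
Fix a homogeneous lift $\mathbf{F} = (F_0, F_1)$ of $\phi$ over $K$. At each place it defines a canonical metric on $\OO(1)$, for which $\|G \circ \mathbf{F}\|(x) = \|G\|(\phi(x))$ for every binary form $G$. Let $\pi: Y \to \PP^1$ be a cover as in (E1), let $B \geq 2$, and put $V = H^0(Y, \pi^*\OO(B))$. We call a set $S \subset Y^\an$ \textbf{$(b,T)$-small} in degree $B$ if there is a subspace $W \subset V \otimes \CC_v$ of codimension at most $b$ such that
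\[
\sup_S \|G\| \leq e^{-T} \sup_{Y^\an} \|G\| \qquad (G \in W).
\]

\begin{lem}\label{Lem: Determinant}
Suppose that $y_1, \ldots, y_R \in Y(\alg{K})$ impose independent conditions on $V$, and that $B\sum_i \hat{h}(\pi(y_i)) = O(R)$. If $S$ is $(b,T)$-small in degree $B$, then
\[
\EE\big(\#\{i : \sigma(y_i) \in S\} - b\big)^+ \leq \frac{CR\log B}{T}.
\]
The same holds on $\PP^1 \times \PP^1$ for forms of bidegree $(B,B)$, with the height condition imposed on both coordinates, when $S = S_1 \times S_2$, each $S_i$ is $(b_i, T)$-small, and $b = b_1b_2$.
\end{lem}

\begin{proof}
As a module over $K[F_0, F_1]$, the ring of binary forms is generated by the monomials $M$ of degree at most $2d-2$. Iterating, we see that the forms of degree $B$ are spanned by products of $O(\log B)$ factors $M \circ \mathbf{F}^a$. The section ring of $\pi^*\OO(1)$ is a finite module over the ring of forms. Hence $V$ has a finite spanning set whose members have sup norm at most $B^{C_u}$ at each place $u$, where $C_u$ is independent of $B$ and vanishes for almost all $u$.

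Evaluate this spanning set at the $y_i$, and let $\mathcal{D}$ be a nonzero $R \times R$ minor. Normalize its rows by the metric. By the product formula, the weighted sum over all places $u$ of $\EE\log\|\sigma\mathcal{D}\|_u$ is $-B\sum_i\hat{h}(\pi(y_i))$. The places other than $v$ contribute at most $CR\log B$, so $\EE\log\|\sigma\mathcal{D}\|_v \geq -CR\log B$.

Let $\Lambda$ be the $\OO_{\CC_v}$-span of the spanning set, and extend a basis of $\Lambda \cap W$ to a basis of $\Lambda$. All the basis vectors have norm at most $B^{C_v}$, and all but $b$ of them have norm at most $B^{C_v}e^{-T}$ on $S$. Since $\sigma\mathcal{D}$ is an integral combination of minors formed from this basis,
\[
\log\|\sigma\mathcal{D}\|_v \leq C_vR\log B - T\big(\#\{i : \sigma(y_i) \in S\} - b\big)^+.
\]
This proves the first assertion. For the second, use the tensor product of two such bases.
\end{proof}

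Suppose that $\phi$ has bad reduction, and let $\zeta' \in Y^\an$ lie above $\zeta$. For large $j$, the set $\pi^{-1}(U_j)$ is a disjoint union of pieces, one near each point above $\zeta$. Let $U_j'$ be the piece near $\zeta'$. It maps onto $U_j$, and it tends to $\zeta'$ as $j \to \infty$.

\begin{lem}\label{Lem: Small}
\begin{enumerate}
\item Given a compact subset $E$ of the Berkovich line and $\eps > 0$, there is $c > 0$ such that $E$ is $((\mu(E) + \eps)B,\, cB)$-small in every large degree $B$.
\item The set $U_j$ is $(Cp_jB,\, d^{2j})$-small in degree $B = d^{3j}$.
\item For large $j$, the set $Y^\an \smallsetminus U_j'$ is $(\dim V - cp_jB,\, cd^{2j})$-small in some degree $B \in [d^{3j}, 2d^{3j}]$.
\end{enumerate}
\end{lem}

\begin{proof}
By a simple domain we mean a set which, in some coordinate, is an open disk $|t - a_0| < |r_0|$ with finitely many disjoint closed subdisks $|t - a_i| \leq |r_i|$ removed. The function $\chi = (t-a_0)/r_0 + \sum_{i > 0} r_i/(t - a_i)$ satisfies $|\chi| < 1$ on the domain and $|\chi| = 1$ on its boundary.

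We will also use the following remark. Given $l$, fix $l+1$ linear forms whose zeros are nonexceptional and lie in distinct residue classes. Then for any $l$ points and any $n$, one of these forms $L$ has $\|L \circ \mathbf{F}^n\| \geq c$ at all $l$ points. Moreover $\|L \circ \mathbf{F}^n\| \leq C$ everywhere, and the zeros of $L \circ \mathbf{F}^n$ equidistribute as $n \to \infty$.

(1) We may assume that $\mu(E) + \eps \leq 1$. Enclose $E$ in a finite disjoint union $\mathcal{V}$ of simple domains whose closure has measure less than $\mu(E) + \eps/2$. Apply the remark to $\partial\mathcal{V}$, and put $\Phi = (L \circ \mathbf{F}^n)^{\lceil B/d^n\rceil}$. Let $W$ consist of the forms $G$ whose divisor on each component of $\mathcal{V}$ is at least that of $\Phi\chi^{\lceil\eps' B\rceil}$. If $\eps'$ is small and $n$, $B$ are large, its codimension is at most $(\mu(E) + \eps)B$.

Apply the maximum principle to $GX^a/(\Phi\chi^{\lceil\eps' B\rceil})$, where $X$ is either coordinate form and $a = \deg\Phi - B < d^n$. This gives
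\[
\sup_E\|G\| \leq \exp\big(Cd^n + CB/d^n - c\eps' B\big)\sup\|G\|.
\]
It suffices to fix $n$ large in terms of $\eps'$.

(2) Let $\chi$ be the function attached to $A_0$, and let $L$ be a linear form whose zero is outside the residue class of $\tau_0$. The form $\Phi = (L \circ \mathbf{F}^j)^{d^{2j}}$ has norm $\exp(O(d^{2j}))$ on the closure of $A_j$. Let $W$ consist of the forms whose divisor on $A_j$ is at least that of $(\chi \circ \phi^j)^{ad^{2j}}$, for a large fixed integer $a$. This imposes at most $2aq_jd^{2j} = 2ap_jB$ conditions. The maximum principle for $G/\big(\Phi \cdot (\chi \circ \phi^j)^{ad^{2j}}\big)$ on $A_j$ gives the result.

(3) We may assume that $|\tau_j| \leq 1$. Apply the remark to the two boundary points of $U_j^-$, and put $\Phi = L \circ \mathbf{F}^{3j}$. Let $\Pi(t)$ be the monic polynomial whose roots are the zeros of $\Phi$ in $U_j^-$. By equidistribution of the zeros of $L \circ \mathbf{F}^{2j}$, its degree $n$ is at least $cq_jd^{2j} = cp_jd^{3j}$. Consider the space of forms
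\[
G = \Phi g, \qquad g = \frac{1}{\Pi(t)}\sum_{n/3 \leq i \leq 2n/3} c_i(t - \tau_j)^i.
\]
On the two sides of $U_j^-$, the function $|\Pi|$ equals $|t - \tau_j|^n$ and a constant, respectively. So at a point where $\nu(t - \tau_j)$ is at distance $b$ from its range on $U_j^-$, the value of $|g|$ is at most $e^{-nb/3}$ times its value at the nearer boundary point of $U_j^-$. Off $U_j$ we have $b \geq c/q_j$, and hence $\|G\| \leq Ce^{-cd^{2j}}\sup\|G\|$ there.

By weak approximation, some power of $\pi^*\OO(1)$ has a section $\Theta$ whose norm is larger at $\zeta'$ than at any other point above $\zeta$. For large $j$, the infimum of $\|\Theta\|$ on $U_j'$ is bounded away from zero, and it exceeds by a fixed factor the supremum on the rest of $\pi^{-1}(U_j)$. Since $U_j'$ maps onto $U_j$, we can take for $W$ the space of sections $\Theta^{\lfloor c'd^{2j}\rfloor}\pi^*G$, with $c' > 0$ small.
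\end{proof}

\subsection{Consequences}

\begin{prop}\label{Prop: LLN}
For every continuous function $\psi$ and every $\eps > 0$,
\[
\lim_{l_0 \to \infty} \ \sup_n \ \Pr\Big( \Big| \frac1l\sum_{i=1}^l \psi(z_{n+i}) - \int\psi\,\dd\mu \Big| > \eps \text{ for some } l \geq l_0 \Big) = 0.
\]
\end{prop}

\begin{proof}
The distinct points $\gamma_{n+1}, \ldots, \gamma_{n+l}$ impose independent conditions on forms of degree $l - 1$, and the sum of their heights is bounded. Let $E$ be compact. By Lemmas~\ref{Lem: Determinant} and~\ref{Lem: Small}(1), the probability that more than $(\mu(E) + 2\eps)l$ of the $z_{n+i}$ lie in $E$ is $O((\log l)/l)$, uniformly in $n$. Apply this to finitely many of the sets $\{\psi \geq a\}$ and $\{\psi \leq a\}$, and sum over a geometric progression of values of $l$ with ratio close to~$1$.
\end{proof}

Given $j$, call two indices $m$, $n$ \textbf{related} if a nonzero polynomial over $K$, of degree at most $d^{3j}$ in each variable, vanishes at $(\gamma_n, \gamma_m)$.

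\begin{prop}\label{Prop: Independence}
Suppose that $\phi$ has bad reduction. The following hold as $j \to \infty$, uniformly in $m$, $n$, $w$, $y$ and $\cA$.
\begin{enumerate}
\item Let $y \in Y(K_n)$ lie above $\gamma_n$. If $D_n/D_m \geq d^{4j}$ and the event $\cA$ depends only on $z_m$, then
\[
\Pr\big(\cA \text{ and } \sigma(y) \in U_j'\big) \geq \big(c\Pr(\cA) - o(1)\big)p_j.
\]
\item Let $E$ be a fixed compact set. If $m$ and $n$ are unrelated and $D_m, D_n \geq d^{3j}$, then
\[
\Pr(z_n \in U_j \text{ and } z_m \in E) \leq \big(C\mu(E) + o(1)\big)p_j,
\]
with $C$ independent of $E$.
\item There is $c_0 > 0$ such that, for each fixed continuous function $H \geq 0$ and for $2j \leq w \leq c_0\log D_n$,
\[
\EE\Big(\mathbf{1}_{U_j}(z_n)\sum_{i=j}^w H(z_{n-i})\Big) \leq \Big(\int H\,\dd\mu + o(1)\Big)wp_j.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $B$ from Lemma~\ref{Lem: Small}(3). The point $y$ has more than $B\deg\pi$ conjugates over $K_m$, so no nonzero section in $V \otimes \alg{K}$ vanishes at all of them. Hence $R = \dim V$ of these conjugates $y_i$ impose independent conditions. Lemma~\ref{Lem: Determinant} gives
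\[
\EE\big(cp_jB - \#\{i : \sigma(y_i) \in U_j'\}\big)^+ \leq CRjd^{-2j} = o(Rp_j).
\]
Restrict the expectation to $\cA$. Conditionally on $z_m$, each $\sigma(y_i)$ has the same law as $\sigma(y)$. Since $R \leq CB$, the result follows.

(2) No nonzero form of bidegree $(d^{3j}, d^{3j})$ vanishes on the Galois orbit of $(\gamma_n, \gamma_m)$. So the orbit contains $R = (d^{3j}+1)^2$ points imposing independent conditions. Apply Lemma~\ref{Lem: Determinant} to $U_j \times E$, using parts (1) and (2) of Lemma~\ref{Lem: Small}, and divide by $R$.

(3) We may assume that $H$ is piecewise affine. Let $\psi_0$ be a piecewise affine function with values in $[0,1]$, supported in $A_0$ and equal to $1$ on $U_0$. Put $\psi_j = \mathbf{1}_{A_j}\cdot(\psi_0 \circ \phi^j)$. For $j \leq i \leq w$, the function $\psi_j \cdot (H \circ \phi^i)$ has Lipschitz constant and Dirichlet norm $O_H(C^w)$, with $C$ independent of $H$. By \eqref{Eq: Pushforward}, its integral is $p_j\int\psi_0 \cdot (H \circ \phi^{i-j})\,\dd\mu$. If $c_0$ is small, the error in (E2) is $o(p_j)$. Now sum over $i$ and use the mean ergodic theorem.
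\end{proof}


\section{Proofs of the Main Results}\label{Sec: Proofs}

We begin with Theorem~\ref{Thm: Hilbert}. It suffices to prove it after a finite extension of $K$. We may therefore assume that $\zeta$ is the Gauss point and that the components of $\phi(x) = \phi(y)$ are defined over $K$. Let $\zeta'$ be a point above $\zeta$ at which $\pi$ is residually inseparable, and let $k/K_v$ be a finite extension for which Lemma~\ref{Lem: Obstruction} holds.

Call $n$ a \textbf{jump} if $K_n \neq K_{n-1}$. There are infinitely many jumps, and each multiplies the degree by a factor between $2$ and $d$. If $n$ is not a jump, then $k(z_n) = k(z_{n-1})$ for every $\sigma$.

\begin{lem}\label{Lem: Drift}
Suppose that $\mu(\HH) = 1$. With positive probability, both $s(z_n)/n$ and $\delta(k(z_n))/n$ tend to $\Delta$.
\end{lem}

\begin{proof}
The function $\psi = \min\{M, -\log\phi^\#\}$ is continuous, and its integral tends to $\Delta$ as $M \to \infty$. By Lemma~\ref{Lem: Average}(2) and Proposition~\ref{Prop: LLN}, we have $\limsup\delta(k(z_n))/n \leq \Delta$ almost surely. On the event that $s(z_n) > C_0$ for all large $n$, the same proposition and \eqref{Eq: Cocycle} give $\liminf s(z_n)/n \geq \Delta$ almost surely. Since $s(z_n) \leq \delta(k(z_n))$, it is enough to show that this event has positive probability.

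Fix $M$ with $\int\psi\,\dd\mu > 0$. Let $\mathcal{L}$ be the operator of averaging over preimages. By equidistribution of preimages, $\mu$ is the only $\mathcal{L}$-invariant probability measure on $J$. So the Ces\`aro means of $\mathcal{L}^i\psi$ converge uniformly on $J$, and $\sum_{i=1}^T\mathcal{L}^i\psi \geq 1$ on $J$ for some $T$. Starting from any $u_0 \in J$, choose successive preimages $u_1, u_2, \ldots$ at random, according to their multiplicities. Azuma's inequality, applied to blocks of length $T$, gives a constant $A > 0$, independent of $u_0$, such that
\begin{equation}\label{Eq: Drawdown}
\sum_{i=1}^l\psi(u_i) > -A \ \text{ for all } l \geq 1, \quad \text{with probability at least } 3/4.
\end{equation}

For each jump $n$, choose $\sigma_n \in \Gal(\alg{K}/K_{n-1})$ that moves $\gamma_n$, and put $z_i' = \sigma\sigma_n(\gamma_i)$. The sequence $(z_i')$ has the same law as $(z_i)$. We keep only an infinite set of jumps for which $(\gamma_n, \sigma_n\gamma_n)$ lies on one fixed nondiagonal component $Z$. Because $\phi$ has independent branches, (E1) applies to the normalization of each $Z_a$. Thus the law of $(z_{n+a}, z_{n+a}')$ tends to the normalized pullback $\mu_a$ of $\mu$ to $Z_a$. This measure is carried by points with both coordinates in $J$. Moreover, $\mu_{a+l}$ is the normalized pullback of $\mu_a$ by $\phi^l \times \phi^l$, so above a given point of $Z_a^\an$ each coordinate follows the random process of \eqref{Eq: Drawdown}.

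Lemma~\ref{Lem: Nonzero}(2) gives an integer $a$ and an open set $\mathcal{U} \subset Z_a^\an$, of measure $b > 0$, on which $\max\{s(z), s(z')\} > A + C_0$. Put
\[
S_l = \sum_{i=1}^l\psi(z_{n+a+i}), \qquad S_l' = \sum_{i=1}^l\psi(z_{n+a+i}').
\]
By Proposition~\ref{Prop: LLN}, there is $l_0$, independent of $n$, such that $S_l$ and $S_l'$ are positive for all $l \geq l_0$ outside an event of probability $b/4$. The conditions that $(z_{n+a}, z_{n+a}') \in \mathcal{U}$ and that $S_l, S_l' > -A$ for $l \leq l_0$ define an open subset of $Z_{a+l_0}^\an$. By \eqref{Eq: Drawdown}, its measure is at least $b/2$.

So for large $n$, with positive probability, the pair lies in $\mathcal{U}$ and $S_l, S_l' > -A$ for all $l$. By \eqref{Eq: Cocycle}, one of the two sequences then has $s > C_0$ from time $n + a$ on. The two sequences have the same law, so we are done.
\end{proof}

Suppose instead that $\mu(\HH) = 0$, and put $\Lambda_n = \log e(k(z_n)/k)$. For $\eps$ and $E$ as in Lemma~\ref{Lem: Average}(1), we have
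\begin{equation}\label{Eq: Lambda}
\Lambda_n - \Lambda_m \leq (\log d) \cdot \#\{\text{jumps } i \in (m,n] : z_i \in E\} + O_\eps(1).
\end{equation}
By (E1), $\limsup\Pr(z_i \in E) < \eps$. Since $\eps$ is arbitrary,
\begin{equation}\label{Eq: Lambda small}
\EE\,\Lambda_n = o(\log D_n).
\end{equation}

Proposition~\ref{Prop: Independence}(1) is useful only if the degree has grown recently. The next lemma provides this growth. Fix a sufficiently small constant $c_1 \in (0, c_0)$, and write
\[
w = w(n) = \lfloor c_1\log D_n\rfloor.
\]

\begin{lem}\label{Lem: Growth}
There is $\alpha > 0$ such that, for all large $n$, the interval $(n-w, n]$ contains at least $\alpha w$ jumps. If $\mu(\HH) = 1$, then also $w \geq cn$.
\end{lem}

\begin{proof}
Suppose that $\mu(\HH) = 1$. By Lemma~\ref{Lem: Drift}, $\delta(k(z_n)) = \Delta n + o(n)$ for some $\sigma$. This quantity increases only at jumps, and then by a bounded amount. Both assertions follow.

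Now suppose that $\mu(\HH) = 0$, so that $\phi$ has bad reduction. Let $\alpha$ be small, and assume that $(n-w, n]$ contains fewer than $\alpha w$ jumps for infinitely many $n$. Put $j = \lceil 8\alpha w\log d\rceil$ and $B = d^{3j}$. Let $m$ be the largest index with $D_{n-w}/D_m \geq d^{4j}$. As $c_1$ and $\alpha$ are small, $m$ exists and $D_m > 2B^2d^w$. The set $\mathcal{M}$ of jumps in $(m, n-w]$ has at most $Cj$ elements.

We claim that if $i \in \mathcal{M}$ is related to two indices $n'$ and $n' + a$ in $(n-w, n]$, with $a \geq 0$, then $a \leq 6j$. Choose irreducible polynomials $G_1, G_2 \in K[x,y]$, of degree at most $B$ in each variable, that vanish at $(\gamma_{n'}, \gamma_i)$ and $(\gamma_{n'+a}, \gamma_i)$ respectively. Each involves both variables, because $D_m > B$. After denominators are cleared, the resultant in $y$ of $G_1(\phi^a(x), y)$ and $G_2(x,y)$ is a polynomial of degree at most $2B^2d^w$. It vanishes at $\gamma_{n'+a}$, so it vanishes identically. Thus $G_1(\phi^a(x), y) = 0$ in the function field $\mathcal{K}$ of the curve $G_2 = 0$, and
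\[
d^a \leq [\mathcal{K} : K(\phi^a(x))] \leq [\mathcal{K} : K(y)] \cdot [K(\phi^a(x), y) : K(\phi^a(x))] \leq B^2.
\]
This proves the claim.

By averaging, some $n' \in (n-w, n]$ is related to at most $Cj^2/w$ elements of $\mathcal{M}$. For small $\alpha$ this is less than $j/(8\log d)$. By \eqref{Eq: Lambda small}, the event $\cA = \{\Lambda_m \leq j/8\}$ has probability tending to $1$. Proposition~\ref{Prop: Independence}(1), for the trivial cover, gives
\[
\Pr(\cA \text{ and } z_{n'} \in U_j) \geq cp_j.
\]
Consider next the event that $z_{n'} \in U_j$, and that $z_i \in E$ for more than $j/(8\log d)$ of the $i \in \mathcal{M}$ unrelated to $n'$. By Proposition~\ref{Prop: Independence}(2) and Markov's inequality, its probability is at most $C\eps p_j$.

If $\eps$ is small, some $\sigma \in \cA$ therefore has $z_{n'} \in U_j$ and avoids this event. For this $\sigma$, we apply \eqref{Eq: Lambda} on $(m, n']$. The related elements of $\mathcal{M}$, the unrelated ones, and the jumps after $n-w$ each contribute at most $j/8$. Hence $\Lambda_{n'} \leq j/2 + O_\eps(1)$. But $0 < \nu_{\tau_j}(z_{n'}) < \nu(\varpi)/2^j$, so $\Lambda_{n'} \geq j\log 2$. This is a contradiction for large $n$.
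\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Hilbert}]
Suppose that there are points $y_n \in Y(K_n)$ above $\gamma_n$ for infinitely many $n$. Then $\sigma(y_n) \in Y(k(z_n))$ for every $\sigma$.

Assume first that $\phi$ has good reduction. Then $z_n \to \zeta$ for every $\sigma$. Otherwise infinitely many $z_n$ would lie in one closed disk of chordal radius less than~$1$. Its residue class would be periodic, and by inseparability the iterates of the return map would contract the disk to a periodic point. This would force $z_0$ to be periodic.

On the event $\mathcal{G}$ of Lemma~\ref{Lem: Drift}, Lemma~\ref{Lem: Contraction} now gives $s(z_n) \to \infty$ and $\gap(z_n) \to 0$. We can approximate $\mathcal{G}$ in measure by events that depend on a single $z_m$. So (E1) shows that, for any neighborhood $\mathcal{N}$ of $\zeta'$,
\[
\liminf_n \ \Pr\big(\mathcal{G} \text{ and } \sigma(y_n) \in \mathcal{N}\big) \geq \Pr(\mathcal{G})/\deg\pi > 0.
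\]
This contradicts Lemma~\ref{Lem: Obstruction}.

Now assume that $\phi$ has bad reduction. Put $m = n - w$ and $j = \lfloor\alpha' w\rfloor$. By Lemma~\ref{Lem: Growth}, we can fix $\alpha' \in (0, 1/2)$ so that $D_n/D_m \geq d^{4j}$ for large $n$. Let $\rho$ be as in Proposition~\ref{Prop: Run}, and define
\[
\cA = \begin{cases}
\{\Lambda_m \leq \rho j/3\} & \text{if } \mu(\HH) = 0, \\
\{s(z_m) \geq \Delta m/2 \text{ and } \gap(z_m) \leq \rho j/3\} & \text{if } \mu(\HH) = 1.
\end{cases}
\]
By \eqref{Eq: Lambda small} and Lemmas~\ref{Lem: Drift} and~\ref{Lem: Growth}, $\Pr(\cA)$ is bounded away from zero for large $n$.

We claim that for each $\eps > 0$ there is a continuous function $H \geq 0$, with $\int H\,\dd\mu < \eps$, such that the following holds for large $n$. If $\sigma \in \cA$ and
\begin{equation}\label{Eq: Good past}
\sum_{i=j}^w H(z_{n-i}) \leq \rho j/3,
\end{equation}
then $z_{n-j}$ satisfies condition (a) or (b) of Proposition~\ref{Prop: Run}.

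If $\mu(\HH) = 0$, this follows from \eqref{Eq: Lambda} on taking $\mu(E)$ small and $H \geq (\log d)\mathbf{1}_E$. Suppose that $\mu(\HH) = 1$. On $\cA$, formula \eqref{Eq: Cocycle} gives $s(z_i) \geq \Delta m/2 - Cw \geq j$ for $m \leq i \leq n$, because $w \leq c_1 n\log d$ and $c_1$ is small. Take $h$ from Lemma~\ref{Lem: Average}(2) and $\psi = \min\{M, -\log\phi^\#\}$, chosen so that $\int(h - \psi)\,\dd\mu < \eps$. Then
\[
\gap(z_{n-j}) - \gap(z_m) \leq \sum_{m < i \leq n-j}(h - \psi)(z_i) + O_\eps(1).
\]
Let $H$ be the positive part of $T^{-1}\sum_{a < T}(h - \psi) \circ \phi^a$. By the ergodic theorem, $\int H\,\dd\mu < \eps$ for a large fixed $T$. The last sum is at most $\sum H(z_i) + O_\eps(1)$, so the claim holds.

By Proposition~\ref{Prop: Independence}(1), the probability that $\sigma \in \cA$ and $\sigma(y_n) \in U_j'$ is at least $cp_j$, with $c$ independent of $\eps$. By Proposition~\ref{Prop: Independence}(3), the probability that $z_n \in U_j$ and \eqref{Eq: Good past} fails is at most $4\eps p_j/(\rho\alpha')$. Fix $\eps$ so that the second bound is smaller than the first. Then for large $n$ there is a $\sigma$ such that $\sigma(y_n) \in U_j'$ and Proposition~\ref{Prop: Run} applies to $z_n$. As $n \to \infty$, these points satisfy $\sigma(y_n) \to \zeta'$, $s(z_n) \to \infty$ and $\gap(z_n) \to 0$. This contradicts Lemma~\ref{Lem: Obstruction}.
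\end{proof}

We now translate the theorem into Galois theory. Let $\Gamma_l$ be the geometric monodromy group of $\phi^l$. Let $M_l \subset \Gamma_l$ be the subgroup generated by the inertia groups at the points above $\zeta$ of the Galois closure of $\phi^l$. It is normal, and it acts nontrivially on level~$1$ because $\phi$ is residually inseparable at $\zeta$.

\begin{prop}\label{Prop: Galois}
Let $\phi$ and $(\gamma_n)$ be as in Theorem~\ref{Thm: Hilbert}, and let $l \geq 1$. For all large $n$, the first $l$ levels of the preimage tree of $\gamma_n$ can be identified with those of the generic tree in such a way that the image of $\Gal(\alg{K}/K_n)$ contains $M_l$.
\end{prop}

\begin{proof}
Enlarging $K$ can only shrink the image. So we may assume that the Galois closure $X \to \PP^1$ of $\phi^l$ is geometrically irreducible, with group $\Gamma_l$. For large $n$ the point $\gamma_n$ is not a branch point. Specialization then identifies the image with a subgroup $\Gamma' \subset \Gamma_l$, and $X/\Gamma'$ has a $K_n$-rational point above $\gamma_n$.

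Over $\CC_v$, extensions of the valued field at a type~II point are defectless and do not change the value group. So if $\Gamma'$ fails to contain one of the inertia groups above $\zeta$, then $X/\Gamma' \to \PP^1$ is residually inseparable at the corresponding point. Theorem~\ref{Thm: Hilbert} excludes each of the finitely many such subgroups for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: Stable}]
Choose $\tau \in M_2$ and a vertex $u$ of level~$1$ with $u' = \tau u \neq u$. Since $\phi$ has independent branches, $\mathrm{Ch}(u) \times \mathrm{Ch}(u')$ lies in a single $\Gamma_2$-orbit. One pair in this set has both members in the same $M_2$-orbit, so by normality every pair does. Hence $\mathrm{Ch}(u)$ lies in a single $M_2$-orbit, and by conjugation the same holds for every vertex of level~$1$. Proposition~\ref{Prop: Galois} now shows that, along any backward orbit of a nonperiodic point $\beta$, the equation $\phi(t) = \gamma_n$ is irreducible over $K_n$ for all large $n$.

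The Galois orbits in the sets $\phi^{-n}(\beta)$ are the vertices of a locally finite rooted tree without leaves. Each end of this tree comes from a backward orbit, and we have just shown that each end is isolated. The space of ends is compact, so it is finite. The number of orbits in $\phi^{-n}(\beta)$ is therefore bounded. The multiplicities are bounded too, since each critical point lies in $\phi^{-n}(\beta)$ for at most one $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Newton}]
By Propositions~\ref{Prop: Wild} and~\ref{Prop: Monodromy}, the results above apply to $\phi = N$. This gives (1).

For (2), let $l \geq r^8$, and let $\Gamma'$ be any group of automorphisms of the tree of depth $l$ that contains $M_l$. Let $X_i$ be the number of vertices of level $i$ fixed by a uniformly random element of $\Gamma'$. For $5 \leq i \leq l$, condition on the action on level $i-1$. The element is then uniform in a coset of the kernel $\Gamma^\circ$ of this action. Its average number of fixed points, on any set stable under the coset, is the number of $\Gamma^\circ$-orbits there that the coset preserves.

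Let $u \neq u'$ be fixed vertices of level $i-1$. Apply Proposition~\ref{Prop: Monodromy}(2) to the image of $M_l$ in $\Gamma_i$. It shows that this average is $1$ on $\mathrm{Ch}(u)$ and on $\mathrm{Ch}(u) \times \mathrm{Ch}(u')$, and at least $2$ on $\mathrm{Ch}(u)^2$. So $(X_i)_{i \geq 4}$ is a martingale, and the conditional variance of $X_i$ is at least $X_{i-1}$.

Stop the martingale when it first exceeds $\sqrt{l}$. As $X_4 \leq r^4$, this happens with probability at most $r^4/\sqrt{l}$. The stopped martingale is bounded by $r\sqrt{l}$, so its final second moment is at most $r^5\sqrt{l}$. That moment is also at least $(l-4)\Pr(0 < X_i \leq \sqrt{l} \text{ for all } i)$. We conclude that
\[
\Pr(X_l > 0) \leq C/\sqrt{l},
\]
where $C$ depends only on $r$.

By the proof of Corollary~\ref{Cor: Stable}, finitely many backward orbits $(\gamma_n)$, say $b$ of them, represent all the Galois orbits in all the sets $N^{-n}(\beta)$. Take $n$ so large that Proposition~\ref{Prop: Galois} applies to each. An automorphism that fixes a point of $N^{-(n+l)}(\beta)$ fixes some $\gamma \in N^{-n}(\beta)$ and a point of $N^{-l}(\gamma)$. For a given $\gamma$ this has probability at most $C/([K(\gamma):K]\sqrt{l})$. Summing over $\gamma$, we see that the proportion in (2) is at most $bC/\sqrt{l}$ from level $n + l$ on. Since $l$ is arbitrary, (2) follows.

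For (3), let $\Pi \subset \PP^1(\alg{K})$ be the finite set of points of period at most $q$. The points of the finite set $\mathcal{B} = N^{-1}(\Pi) \smallsetminus \Pi$ are not periodic. Fix $l$, let $\pp$ be a prime modulo which $(x_n)$ has eventual period at most $q$, and extend $\pp$ to $\alg{K}$. Discarding finitely many primes, we may assume that $N$ has good reduction at $\pp$ and that none of $x_0, \ldots, x_l$ is congruent to a point of $\Pi$.

The reduced sequence eventually enters the reduction of $\Pi$. Just before it does so, we have $x_n \equiv \beta$ for some $n \geq l$ and some $\beta \in \mathcal{B}$. After discarding finitely many more primes, the corresponding prime of $K(\beta)$ has the same norm as $\pp$, and its Frobenius fixes the unique point of $N^{-l}(\beta)$ congruent to $x_{n-l}$. By the Chebotarev density theorem, the upper density of our set of primes is at most the sum over $\beta \in \mathcal{B}$ of the proportions in (2), taken over $K(\beta)$ at level $l$. This sum tends to $0$ as $l \to \infty$.
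\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $f$ has no simple root, or at most two distinct roots, then there are only finitely many places of convergence \cite[Thm.~1.1, Cor.~1.2]{FV}. Otherwise $f$ has a simple root $\alpha$ and at least three distinct roots. Since $f$ is not of the form $c(t-\alpha)g(t)^2$, it has a second root of odd multiplicity. If $(x_n)$ converges $\pp$-adically, then it is eventually constant modulo $\pp$. The result now follows from Theorem~\ref{Thm: Newton}(3) with $q = 1$.
\end{proof}


\section{Remarks on the Remaining Case}

We have not proved the conjecture for $f = c(t-\alpha)g(t)^2$ when $g(\alpha) \neq 0$ and $g$ has at least two distinct roots. The hypothesis on multiplicities enters only through Proposition~\ref{Prop: Wild}. So the conjecture also holds for any such polynomial whose Newton map is wild at some place. A test case for a different method is
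\[
f(t) = t(t^2 + t + 1)^2, \qquad N(t) = \frac{2t^2(2t+1)}{5t^2 + 3t + 1},
\]
for which Proposition~\ref{Prop: Wild} provides no wild fixed point.

The Main Theorem covers the two polynomials $t^3 - 1$ and $t^3 - t$ that were studied numerically in \cite[\S4]{FV}. It gives no rate of decay for the proportions tabulated there, because we have not made the threshold in Theorem~\ref{Thm: Hilbert} explicit in terms of the cover.


\end{document}
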